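# Uniform sampling of graphs with prescribed degrees and correlation coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixing pattern of a network is usually reported through a few numbers, such as a rank correlation coefficient or the numbers of edges between groups of nodes. The corresponding null model is the uniform distribution on the simple graphs that have the given degrees and reproduce these numbers. We show that it can be sampled, and its size estimated, in polynomial time, for every degree sequence and any fixed number of bounded edge statistics. The degrees are imposed exactly. The statistics are imposed to within any fixed fraction of the number of edges and, away from their extreme values, to within a bounded number of edges. The algorithm rests on a new structural result: for every degree sequence, the number of realizations is a log-concave function of the statistics, up to a bounded shift and a polynomial factor. We also show that prescribing the Pearson coefficient with no tolerance is equivalent to the Exact Matching problem.

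## 1. Introduction

To decide whether a feature of an observed network needs an explanation, one compares the network with random graphs that share its simpler features. The comparison is reliable if all the graphs satisfying the constraints are equally likely. These graphs are far too many to list, so one has to sample them.

The most common constraint is the degree sequence $d=(d_1,\dots,d_N)$. We write $\Omega$ for the set of labelled simple graphs that realize it, and $M\ge1$ for their number of edges. Sampling from $\Omega$ is now well understood. The conjecture of Kannan, Tetali and Vempala [1], that edge swaps mix rapidly for every degree sequence, has recently been proved [2]. In addition, the approximation scheme for bipartite perfect matchings [3] has been extended to all graphs [4, 5].

Degrees do not determine which nodes tend to be linked. The finest pairwise description of this tendency is the joint-degree matrix (JDM). Bassler, Del Genio, Erdős, Miklós and Toroczkai [6] gave a direct construction of its realizations with computable importance weights, and left the speed of convergence open. Rapid mixing has been proved for balanced realizations [7] and for two degree classes [8].

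However, a JDM can have about as many entries as the graph has edges, and one often wants to impose only a few summary numbers. Many such numbers are *edge statistics*,

$$R(G)=\sum_{uv\in G}w(uv),\qquad w(uv)\in[-1,1]^m ,$$

where $m$ is the number of constraints and $w$ is given on all pairs of nodes. Three examples are the following.

- Sort the $2M$ stubs by degree, and let $z_u$ be the centred mid-rank of the stubs of $u$, divided by $2M$. With $w(uv)=z_uz_v$, the Spearman coefficient is $R/(\nu M)$. Here $\nu=(1-\sum_\alpha p_\alpha^3)/12$, and $p_\alpha$ is the share of stubs on nodes of degree $\alpha$. Rank correlation is the recommended measure for heavy-tailed degrees [9].
- For any division of the nodes into classes, the numbers of edges between classes form the partition adjacency matrix. When the classes are ranges of degrees, this is a binned JDM. Realizability has been studied for two classes [10] and for boundedly many [11].
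- The modularity of a given partition and the total wiring length of a spatial network are affine functions of edge statistics.

In practice, such constraints are imposed by biased rewiring [12, 13], with no guarantee on the result. Alternatively, one uses a *canonical ensemble*, which weights each graph by $e^{\lambda\cdot R(G)}$. It can be sampled by means of [4], but it controls only the mean of $R$. If the number of graphs is far from log-concave in $R$, the canonical ensemble may almost never come near the prescribed values [14]. This does happen for realizations within a general host graph, as the two perfect matchings of a long cycle show. We know of no polynomial-time sampler that imposes several edge statistics as hard constraints on an arbitrary degree sequence.

Here we give one. Let $|\cdot|$ be the maximum norm, and put

$$\Omega(y,\tau)=\{G\in\Omega:\ |R(G)-y|\le\tau\},\qquad \mathcal N(y,\tau)=\#\,\Omega(y,\tau).$$

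For fixed $m$ and $\varepsilon>0$, we sample almost uniformly from $\Omega(y,\varepsilon M)$ in polynomial time, for **every** degree sequence and **every** attained value $y$. If $y$ lies at depth $\varepsilon M$ in the convex hull of the attained values, the tolerance can be reduced to a constant that depends only on $m$. The precise statement is Theorem 4.

The proof recombines two realizations into two others that lie halfway between them. Splitting alternating cycles so as to respect several budgets is a known method for matchings [15], but it leaves a few nodes with the wrong degree. For a general degree sequence, such errors cannot be repaired by a few changes. We therefore place the cuts in pairs of equal degree. Along the way we use the mountain-climbing theorem, which Dyer, Jerrum and Müller [16] applied to switch chains, and the averaging over pairings of [1, 17].

## 2. Mathematical foundations

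Throughout, constants implied by $O(\cdot)$ depend only on $m$.

### 2.1. Loops and level sets

We first study a continuous model of an alternating cycle. A *loop* is an oriented circle that carries a continuous, piecewise linear *height* $h$ and a piecewise constant density $g$ with values in $\mathbb R^m$. Later, $h$ will record the degrees along the cycle, and $g$ the change in $R$.

Arcs are half-open, and a whole loop counts as one arc. The *value* of a finite union of arcs $S$ is $v(S)=\int_S g$. We call $S$ *level* if the heights at which its arcs start form the same multiset as the heights at which they end. Equivalently, the increments of $f\circ h$ over its arcs add up to zero for every function $f$. Thus, whole loops are level, and so are disjoint unions and nested differences of level sets.

The arcs of a level set can be *reglued* into new loops, by joining ends to starts of equal height. A level subset of the new loops is also level in the old ones.

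We need three known results.

- **Hobby–Rice theorem** [18]. Given $q$ integrable real functions on an interval, one can make at most $q$ cuts and divide the pieces into two groups on which each function has equal integrals.
- **Mountain-climbing theorem** [19]. Let $f_1,f_2:[0,1]\to[0,1]$ be continuous and piecewise linear, fixing $0$ and $1$. Then $f_1\circ s_1=f_2\circ s_2$ for some continuous $s_1,s_2:[0,1]\to[0,1]$ fixing $0$ and $1$.
- **Beck's theorem** [20]. Let $x_1,\dots,x_n\in\mathbb R^q$ have Euclidean length at most $1$. Then at least $c_q2^nn^{-q/2}$ choices of signs give a sum $\sum\pm x_i$ of length at most $\sqrt q$, where $c_q>0$ depends only on $q$.

**Lemma 1.**

1. A level set with $k$ arcs can be partitioned into two level sets of equal value, with at most $2k+2m$ arcs in total.
2. Every loop $L$ has a *sweep*: a family of level arcs $I(s)$, $0\le s\le1$, with $I(0)=\emptyset$, $I(1)=L$ and $v(I(s))$ continuous.
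3. Let $\|\cdot\|$ be a seminorm, and suppose that $\|v(I)\|\le a$ for all level arcs $I$ of a loop $L$. Then $\|v(S)\|\le2ka$ for every level set $S\subseteq L$ with $k$ arcs.

*Proof.* (1) Lay the arcs end to end. Apply the Hobby–Rice theorem to the $m$ coordinates of $g$ and to the derivatives $(h^j)'$, for $1\le j\le k+m$. This gives two sets of equal value, with at most $k+(k+2m)$ arcs in total. One of them has at most $k+m$ arcs.

On that set, the integral of each $(h^j)'$ is half of zero. So its starting heights and its ending heights have the same first $k+m$ power sums. By Newton's identities, the two multisets coincide. Hence this set is level, and so is the other.

(2) Split $L$ into two paths from a lowest point to a highest point. By the mountain-climbing theorem, two points can traverse these paths while staying at equal heights. Take the arc between them that passes through the lowest point. If $h$ is constant, every arc is level and the claim is immediate.

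(3) Modulo integer multiples of $v(L)$, the value of an arc is a difference of two values of a primitive of $g$. Pair each start in $S$ with an end of equal height. This defines $k$ level arcs, whose values add up to $v(S)+jv(L)$ for an integer $j$ with $|j|\le k$. Since $L$ is itself a level arc, the bound follows. ∎

By induction on $t$, part (1) divides a loop into $p=2^t$ level sets of equal value, with at most $p(1+mt)$ arcs in total. This is at most $p^2$ when $p$ is large.

### 2.2. Bisecting many loops

Two graphs can differ in many cycles, and halving every one of them would take too many cuts. The next theorem shows that boundedly many loops can absorb the imbalance of all the others.

**Theorem 1.** Among any $\ell\ge1$ loops one can declare $O(1)$ to be *special*, and the rest *ordinary*, so that the following holds. For at least $2^\ell/O(\ell^{m/2})$ sets $\mathcal A$ of ordinary loops, there is a level set $S_{\mathcal A}$ of $O(1)$ arcs in the special loops with

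$$v(S_{\mathcal A})+\sum_{L\in\mathcal A}v(L)=\frac12\sum_{\text{all }L}v(L).$$

*Proof.* Set $\beta=2\cdot m!$ and $T=25m\beta$. Let $p$ be a power of two, sufficiently large in terms of $m$.

*Step 1: refining the loops.* We proceed in rounds $j=1,2,\dots$, starting with $V_0=\{0\}$. In round $j$, choose a level arc of a current loop whose value $v_j$ has the largest Euclidean distance $a_j$ from $V_{j-1}$. The maximum exists by compactness. If $a_j=0$, stop.

Otherwise, let $V_j$ be the span of $v_1,\dots,v_j$. Close the chosen arc and its complement into separate loops. Divide the first of these into $p$ level sets of value $v_j/p$, and reglue each set into loops.

Some number $q\le m$ of rounds are completed, with at most $m(p^2+2)\le p^3$ cuts in all. Call the resulting loops *final*. By the stopping rule and Lemma 1(3), every level subset of a final loop has its value in $V_q$. If $q=0$, all loops have value zero and there is nothing to prove. Otherwise, take determinants within $V_q$, and put $a=a_1\cdots a_q=|\det(v_1,\dots,v_q)|$.

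A *frame* is a list of $q$ level arcs in $q$ different final loops. Its *volume* is the absolute determinant of their values. We claim that:

- (i) every frame has volume at most $m!\,(4p^3)^ma$;
- (ii) after any fewer than $p$ final loops are deleted, a frame of volume at least $p^{-4m}a$ remains.

For (i), note that a level arc of a final loop lies within a single loop present at the start of round $j$. There it is a level set of at most $2p^3$ arcs. By Lemma 1(3), its value is within $4p^3a_j$ of $V_{j-1}$. This bounds its $j$th coordinate in the Gram–Schmidt basis of $v_1,\dots,v_q$, and (i) follows by expanding the determinant.

For (ii), note that for each $j$ one of the $p$ sets of value $v_j/p$ is untouched by the deletion. It is a union of at most $p^3$ final loops. By multilinearity, some $q$ surviving loops have values with absolute determinant at least $p^{-q}p^{-3q}a$. They are distinct, because this determinant is not zero.

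*Step 2: finding many nearly equal frames.* Choose $\lfloor p/m\rfloor$ frames in succession, each of maximum volume among those that avoid the loops already used. The volumes do not increase, and by (i) and (ii) they lie in $O(\log p)$ dyadic ranges. So there is a run of at least $p/O(\log p)$ consecutive frames whose volumes agree within a factor $2$.

Use the values of the first frame of the run as a basis. Consider a level arc in a loop that is used neither by this frame nor by an earlier one. By maximality and Cramer's rule, its value has all coordinates in $[-1,1]$. In particular, each later frame of the run is a matrix with entries in $[-1,1]$ and absolute determinant at least $1/2$. The inverse of such a matrix has absolute row sums at most $\beta$.

As $p$ is large, the pigeonhole principle gives $T$ of these matrices that agree entrywise within $1/(10m\beta)$. Take one of them as a new basis $e_1,\dots,e_q$, and let $\|\cdot\|$ be the maximum norm in this basis. We obtain distinct final loops $L_{ij}$, for $i\le T$ and $j\le q$, with level arcs $I_{ij}\subseteq L_{ij}$ such that

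$$\|v(I_{ij})-e_j\|\le\frac1{10m}.$$

Moreover, $\|v(I)\|\le\beta$ for every level arc $I$ in a loop $L_{ij}$, or in a loop used by no frame.

*Step 3: building the absorber.* Declare an original loop special if it was cut in Step 1 or used by a frame. There are at most $m+p$ such loops. Their union consists of the arcs $I_{ij}$, the arcs $L_{ij}\setminus I_{ij}$, and $O(1)$ other final loops. Apply Lemma 1(1) to each of these sets except the $I_{ij}$, and keep one half of each.

Close each $I_{ij}$ into a loop and take a sweep of it. The sets of the sweep have at most two arcs in $L_{ij}$, so their values have norm at most $4\beta$. For $s_j\in[0,T]$, let $S_j(s_j)$ consist of the first $\lfloor s_j\rfloor$ of the arcs $I_{1j},\dots,I_{Tj}$, together with the sweep of the next one at time $s_j-\lfloor s_j\rfloor$. Define a continuous map on $[0,T]^q$ by

$$\Phi(s)=\sum_{j=1}^q\Big(v\big(S_j(s_j)\big)-\frac12\sum_{i=1}^Tv(I_{ij})\Big).$$

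The $j$th term is within $T/(20m)+4\beta+1$ of $(s_j-T/2)e_j$. Therefore

$$\Big\|\Phi(s)-\sum_j(s_j-T/2)e_j\Big\|\le T/4 .$$

If $\|z\|\le T/4$, the map $s\mapsto s-\Phi(s)+z$ thus sends the cube into itself. By Brouwer's theorem, $\Phi$ takes the value $z$.

*Step 4: choosing the ordinary loops.* Their values have norm at most $\beta$, hence Euclidean length at most $\sqrt q\,\beta$ in our coordinates. By Beck's theorem, at least $2^\ell/O(\ell^{m/2})$ choices of signs satisfy $\|\sum\pm v(L)\|\le m\beta$. For each such choice, let $\mathcal A$ be the set of loops with a plus sign, and solve $\Phi(s)=-\frac12\sum\pm v(L)$. The sets $S_j(s_j)$, together with the halves kept in Step 3, form $S_{\mathcal A}$. ∎

### 2.3. Recombining two realizations

Level sets matter because a surplus at one node can always be passed to a deficient node whose prescribed degree is no larger. Let $\mathbf 1_u$ be the unit vector of node $u$.

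**Lemma 2.** Suppose that a simple graph has degrees $d+\sum_{i=1}^k(\mathbf 1_{b_i}-\mathbf 1_{a_i})$, where $d_{b_i}\ge d_{a_i}$ for all $i$. Then it can be turned into a realization of $d$ by moving at most $k$ edges.

*Proof.* Discard any pair with $a_i=b_i$. If $b_i=a_j$, replace the two pairs by $(a_i,b_j)$, which still satisfies the hypothesis. We may thus assume that no node is both an $a$ and a $b$.

The current degree of $b_1$ then exceeds that of $a_1$. So some node $z\ne a_1,b_1$ is adjacent to $b_1$ but not to $a_1$. Replace $zb_1$ by $za_1$, and continue by induction. ∎

We can now prove the central inequality.

**Theorem 2.** There is a constant $c=c(m)$ such that, for every degree sequence, all $x,y\in\mathbb R^m$ and all $r,s\ge0$,

$$\mathcal N(x,r)\,\mathcal N(y,s)\le N^{c}\;\mathcal N\Big(\frac{x+y}2,\ \frac{r+s}2+c\Big)^2 .$$

*Proof.* Take $G\in\Omega(x,r)$ and $G'\in\Omega(y,s)$. Let $E=G\cap G'$ and $F=G\triangle G'$, and let $2f_u$ be the degree of $u$ in $F$. A *pairing* $\pi$ matches, at every node, the incident edges of $G\setminus G'$ with those of $G'\setminus G$. We regard it as a collection of unordered pairs of edges. There are $P(F)=\prod_uf_u!$ pairings.

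A pairing divides $F$ into $\ell(\pi)\le N^2$ closed alternating trails, and each trail has two alternating colourings. So a triple $(E,F,\pi)$ comes from at most $2^{\ell(\pi)}$ pairs $(G,G')$. Summing over the triples that occur gives

$$\mathcal N(x,r)\,\mathcal N(y,s)\le\sum_{(E,F,\pi)}\frac{2^{\ell(\pi)}}{P(F)} .\tag{1}$$

For each triple, fix one pair $(G,G')$ that produces it.

*From trails to loops.* Orient the trails and divide them into *steps* $(a,z,b)$, with $az\in G$ and $zb\in G'$. Represent a step by a unit interval, on which the height runs linearly from $d_a$ to $d_b$ and the density is $w(zb)-w(az)$. The trails become loops of total value $R(G')-R(G)$.

For a set $X$ of steps, let $G_X$ be obtained from $G$ by replacing $az$ with $zb$ in every step of $X$. This graph is simple. Its degrees are $d+\sum_X(\mathbf 1_b-\mathbf 1_a)$, and $R(G_X)=R(G)+v(X)$.

Theorem 1 supplies at least $2^{\ell(\pi)}/N^{O(1)}$ sets $\mathcal A$. (If $F$ is empty, take only the empty set.) For each, let $S$ be the union of $S_{\mathcal A}$ and the loops of $\mathcal A$. Both $S$ and its complement are level, have half of the total value, and have $O(1)$ boundary points.

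*From level sets to realizations.* Let $X$ contain every step that lies wholly in $S$. A step that lies only partly in $S$ is included precisely when $d_b\ge d_a$. For any nondecreasing function $f$, this rounding can only increase the total increment of $f\circ h$, which was zero.

The set $X$ consists of whole trails and $k=O(1)$ runs of consecutive steps. If the runs start at $a_1,\dots,a_k$ and end at $b_1,\dots,b_k$, then

$$\sum_if(d_{b_i})\ge\sum_if(d_{a_i})\quad\text{for all nondecreasing }f .$$

Sort both lists by degree and let $f$ range over the threshold functions. This gives $d_{b_i}\ge d_{a_i}$ for all $i$. By Lemma 2, moving $O(1)$ edges turns $G_X$ into some $H\in\Omega$.

In the same way, the complement of $S$ gives a set $X'$ and a graph $H'\in\Omega$. Both $R(H)$ and $R(H')$ are within $O(1)$ of $\frac12(R(G)+R(G'))$. Thus $H$ and $H'$ lie in $\Omega\big(\frac{x+y}2,\frac{r+s}2+O(1)\big)$.

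*Counting preimages.* Give each quadruple $(E,F,\pi,\mathcal A)$ the weight $1/P(F)$. By (1), it suffices to show that the quadruples producing a given pair $(H,H')$ have total weight $N^{O(1)}$.

The sets $X$ and $X'$ are complementary up to $O(1)$ steps. So the multigraph $H+H'$ differs from $G+G'=2E+F$ in $O(1)$ edges. Also, $G_X$ differs from $H$ in $O(1)$ edges. This leaves $N^{O(1)}$ possibilities for $(E,F,G_X)$.

Every pair of $\pi$ contains exactly one edge of $G_X$, except for the $O(1)$ pairs at the ends of the runs. These can be listed in $N^{O(1)}$ ways, and the other pairs can then be formed in at most $P(F)$ ways. Finally, the triple determines $G$, and then $G_X$ determines $X$ and $\mathcal A$. The total weight is therefore $N^{O(1)}$. ∎

Let $\mathcal P$ be the convex hull of $R(\Omega)$. Let $\sigma$ be the least concave function on $\mathcal P$ with $\sigma(x)\ge\log\mathcal N(x,1)$ for all $x\in R(\Omega)$. It is piecewise linear, and

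$$0\le\sigma\le\log\#\Omega\le2M\log N.$$

Theorem 2 implies that the true entropy never falls far below this envelope.

**Corollary 1.** There is a constant $K=K(m)$ such that $\mathcal N(x,K)\ge N^{-K}e^{\sigma(x)}$ for every $x\in\mathcal P$.

*Proof.* Let $x_1,\dots,x_k\in R(\Omega)$, and let $\alpha$ be a probability vector whose entries are multiples of $2^{-t}$. We show by induction on $t$, for all $k$, that

$$\log\mathcal N\Big(\sum_i\alpha_ix_i,\ 1+2c(k-1)\Big)\ge\sum_i\alpha_i\log\mathcal N(x_i,1)-c(k-1)\log N .$$

This is clear if $t=0$ or $k=1$. Otherwise, some $\alpha_i\le1/2$. We can then write $\alpha=(\alpha'+\alpha'')/2$, where both probability vectors have entries that are multiples of $2^{1-t}$, and $\alpha'_i=0$.

Apply the induction hypothesis to $\alpha'$ with $k-1$ points and to $\alpha''$ with $k$ points, and then apply Theorem 2. The resulting radius is $1+c(2k-3)+c$, and the resulting loss is $\frac12\big(c(2k-3)+c\big)\log N$. These are the required values.

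Approximation extends the inequality to arbitrary $\alpha$, with the radius increased by $1$. By Carathéodory's theorem, $\sigma(x)$ is attained by a convex combination of $k\le m+2$ points. Take $K=2+2c(m+1)$. ∎

## 3. The algorithm

### 3.1. Description

The input consists of a graphical sequence $d$ and rational $w$, $y$, $\tau$ and $\varepsilon\in(0,1]$. We assume that one of the following holds:

- **(a)** $y\in\mathcal P$ and $\tau\ge\varepsilon M$;
- **(b)** the cube $\{x:|x-y|\le\varepsilon M\}$ lies in $\mathcal P$, and $\tau\ge K$.

The condition $y\in\mathcal P$ is automatic when $y$ is measured on an observed graph. We may assume that $\tau\le2M$. We may also assume that $\varepsilon M\ge2K$, since otherwise all the at most $N^{2M}\le N^{4K/\varepsilon}$ sets of $M$ edges can be listed.

For $\lambda\in\mathbb R^m$, define

$$Z(\lambda)=\sum_{G\in\Omega}e^{\lambda\cdot R(G)},\qquad\Psi(\lambda)=\log Z(\lambda)-\lambda\cdot y+\tau\|\lambda\|_1 .$$

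Appendix A explains how to estimate $Z(\lambda)$ and how to draw from the canonical ensemble. The sampler is as follows.

1. For each $\lambda\in M^{-1}\mathbb Z^m$ with $\|\lambda\|_1\le4\varepsilon^{-1}\log N$, estimate $\Psi(\lambda)$ to within $1$. Keep the $\lambda$ with the smallest estimate.
2. Draw $G\in\Omega$ with probability $e^{\lambda\cdot R(G)}/Z(\lambda)$.
3. If $|R(G)-y|\le\tau$, output $G$ with probability $\exp\big(\lambda\cdot(y-R(G))-\tau\|\lambda\|_1\big)$.
4. If there was no output, return to step 2.

Step 1 is performed only once, however many samples are needed.

### 3.2. Sampling weights

The probability in step 3 is at most $1$, and it cancels the canonical weight. So one trial outputs each graph of $\Omega(y,\tau)$ with the same probability $e^{-\Psi(\lambda)}$, and the samples need no reweighting. It remains to show that trials succeed often enough.

**Theorem 3.** Under (a) or (b), the vector $\lambda$ chosen in step 1 satisfies

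$$\mathcal N(y,\tau)\,e^{-\Psi(\lambda)}\ge N^{-O(1/\varepsilon)} .$$

*Proof.* Let $x^*$ maximize $\sigma$ over the points of $\mathcal P$ with $|x-y|\le\tau-K$. This set contains $y$. By Corollary 1,

$$\log\mathcal N(y,\tau)\ge\log\mathcal N(x^*,K)\ge\sigma(x^*)-K\log N.\tag{2}$$

By linear programming duality, there is a vector $\lambda^*$ with

$$\sigma(x^*)=\max_{x\in\mathcal P}\big[\sigma(x)+\lambda^*\cdot(x-y)\big]+(\tau-K)\|\lambda^*\|_1 .\tag{3}$$

The right-hand side is at least $\frac12\varepsilon M\|\lambda^*\|_1$. To see this, take $x=y$ in case (a), and a suitable corner of the cube in case (b). Since $\sigma\le2M\log N$, we get $\|\lambda^*\|_1\le4\varepsilon^{-1}\log N$.

Next, cover $[-M,M]^m$ by $(2M+1)^m$ unit cubes. If a cube contains an attained value $x$, its graphs contribute at most $\exp(\sigma(x)+\lambda^*\cdot x+\|\lambda^*\|_1)$ to $Z(\lambda^*)$. Together with (3), this gives

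$$\Psi(\lambda^*)\le\sigma(x^*)+(K+1)\|\lambda^*\|_1+m\log(2M+1).$$

By (2), it follows that $\Psi(\lambda^*)\le\log\mathcal N(y,\tau)+O(\varepsilon^{-1}\log N)$.

Finally, $\Psi$ is $4M$-Lipschitz with respect to $\|\cdot\|_1$. Rounding $\lambda^*$ towards zero onto the grid changes $\Psi$ by at most $4m$, and the estimation errors cost at most a further $2$. ∎

### 3.3. Computational complexity

Combining the results above gives our main theorem.

**Theorem 4.** Fix $m$. For every graphical degree sequence and every input satisfying (a) or (b), the set $\Omega(y,\tau)$ is not empty. Given $0<\delta<1$, a randomized algorithm

- outputs a graph whose distribution is within total variation distance $\delta$ of the uniform distribution on $\Omega(y,\tau)$, and
- estimates $\mathcal N(y,\tau)$ within a factor $1\pm\delta$, with probability at least $1-\delta$.

Its running time is polynomial in $N^{1/\varepsilon}$, $1/\delta$ and the length of the input.

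*Proof.* Nonemptiness follows from (2). The grid of step 1 has $N^{O(1/\varepsilon)}$ points. By Appendix A, all its estimates can be made correct with probability $1-\delta/4$ within the stated time. Theorem 3 then shows that $n_0=N^{O(1/\varepsilon)}\log(4/\delta)$ trials produce an output with probability at least $1-\delta/4$.

Perform each trial to within total variation distance $\delta/(4n_0)$. The whole run can then be coupled with an exact one, except with probability $\delta/4$. This proves the first claim.

For the second, note that $\mathcal N(y,\tau)$ equals $e^{\Psi(\lambda)}$ times the success probability of a trial. The first factor is estimated as in Appendix A. The second is at least $N^{-O(1/\varepsilon)}$, so the frequency of success in polynomially many trials estimates it to the required relative accuracy. ∎

## 4. Conclusions

We have shown that any fixed number of bounded edge statistics can be imposed as hard constraints on any degree sequence, at polynomial cost. This covers binned JDMs, partition adjacency matrices with boundedly many classes, and spatial or community constraints, in any combination. It also covers the Spearman coefficient to any fixed precision, unless a single degree carries almost all the stubs and its normalization degenerates. Corollary 1 explains why this is possible: such statistics cannot create the deep entropy gaps that make canonical ensembles degenerate.

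The result has limits. The exponents are large, so it settles a question of complexity without yet giving a practical code. For the Pearson coefficient, rescaling $w$ into $[-1,1]$ multiplies $1/\varepsilon$ by the ratio of the largest squared deviation of a degree to the mean squared deviation over stubs. Our bound is polynomial only when this ratio is bounded, so the Pearson coefficient of heavy-tailed sequences remains open.

We have also not removed the tolerance. Suppose that all degrees are $1$, that one statistic counts the pairs outside a host graph, and that another counts its red edges. A version of Theorem 4 that is polynomial in $1/\varepsilon$ would then approximately count the perfect matchings with exactly $k$ red edges. We know of no polynomial-time algorithm for that problem. Appendix B shows that prescribing the Pearson coefficient exactly meets the same obstacle.

## Appendix A. Sampling the canonical ensemble

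We use the following result [4], also proved in [5]. *The number of perfect matchings of any simple graph can be estimated within a factor $1\pm\eta$, with failure probability at most $\eta'$, in time polynomial in the size of the graph, $1/\eta$ and $\log(1/\eta')$.* By self-reducibility [21], a perfect matching can then be sampled within total variation distance $\eta$ of uniform, in time polynomial in the size of the graph and $1/\eta$.

The reduction is the standard one, due to Tutte [22]. For each pair $e=uv$, create two nodes $e_u$ and $e_v$, joined by an edge of weight $\exp(-\lambda\cdot w(e))$. For each node $u$, create $d_u$ copies, and join each of them to every $e_u$ by an edge of weight $1$.

A perfect matching defines the graph $G\in\Omega$ formed by the pairs $e$ for which $e_ue_v$ is not used. Each $G$ arises from $\prod_ud_u!$ matchings, and their common weight is proportional to $e^{\lambda\cdot R(G)}$.

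Every perfect matching uses exactly $\binom N2-M$ of the edges $e_ue_v$, so their weights may be multiplied by a common factor. They lie between $N^{-4/\varepsilon}$ and $N^{4/\varepsilon}$. We can therefore scale and round them, with relative error $\eta/N^2$ each, to integers of size $N^{O(1/\varepsilon)}/\eta$. An edge of integer weight $k$ is then replaced by $k$ parallel paths of three edges. This gives an unweighted simple graph, to which the result above applies.

## Appendix B. Prescribing the Pearson coefficient exactly

For a non-regular degree sequence, the Pearson coefficient is an increasing affine function of $s(G)=\sum_{uv\in G}d_ud_v$. The *Exact Matching* problem [23] asks for a perfect matching with exactly $k$ red edges in a graph whose edges are red or blue. It has a randomized polynomial-time algorithm [24], but for general graphs no deterministic one is known [25].

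**Theorem 5.** The problem of realizing a degree sequence with a prescribed value of $s$ is equivalent to Exact Matching under polynomial-time Turing reductions. This holds both for existence and for approximate counting.

*Proof.* In one direction, delete the nodes of degree zero and take the graph of Appendix A without weights. Replace $e_ue_v$ by a path of $2d_ud_v-1$ edges, and colour only the odd-numbered edges of these paths red. A matching that represents $G$ then has $\sum_{u<v}d_ud_v-s(G)$ red edges.

For the converse, let $\Gamma$ be an instance of Exact Matching. Split nodes along blue paths of two edges until all degrees are at most $3$. Then replace each red edge by a path of five edges, and mark the ends of its middle edge. Perfect matchings are preserved bijectively, and the red edges now correspond to the edges joining two marked nodes. Label the nodes $1,\dots,n$, where we may assume that $n$ is even.

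*Encoding $\Gamma$ by products.* Let $P_u(t)=\prod_{v\sim u}(t-v)^2$. Then $P_u(v)+P_v(u)$ is nonnegative, and it vanishes exactly on the edges of $\Gamma$. Let $\xi_1(u),\dots,\xi_{15}(u)$ list the seven coefficients of $P_u$, the powers $u^0,\dots,u^6$ and the indicator of being marked, with $\xi_{15}(u)=u$. For $Q$ a sufficiently large fixed power of $n$, put

$$\alpha_u=\sum_{i=1}^{15}\xi_i(u)\,Q^{2^i},\qquad A=\alpha_n .$$

Then $0<\alpha_1<\dots<\alpha_n$, and $A$ is polynomial in $n$.

For a perfect matching $X$ of the complete graph, let $t(X)=\sum_{uv\in X}\alpha_u\alpha_v\le nA^2$. The exponents $2^i+2^j$ with $i\le j$ are distinct. So the signed base-$Q$ digits of $t(X)$ give all the sums $\sum_X[\xi_i(u)\xi_j(v)+\xi_j(u)\xi_i(v)]$. These determine $\sum_X[P_u(v)+P_v(u)]$ and the number of marked pairs in $X$. Hence $t(X)$ alone tells whether $X$ solves the instance.

*Encoding the products by degrees.* Put $B=10A^2n^2$. Take $n$ *hubs*, of degrees $B+\alpha_u$. Take also *small* nodes $j=1,\dots,B+A-1$, of degrees $c_j=\#\{u:j<B+\alpha_u\}$. In a realization, let $g_u$ be the number of hubs adjacent to hub $u$, and let $x$ be the number of edges between small nodes. Counting stubs gives $\sum_ug_u=n+2x$. There are three cases.

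If all $g_u=1$, the hubs induce a perfect matching $X$, and $x=0$. The remaining bipartite graph has conjugate degree sequences, so it exists and is unique. Then $s=s_1+t(X)$, where $s_1$ does not depend on $X$ and

$$s_1\le\tfrac12nB^2+B\sum_jc_j^2+3BAn^2 .$$

If $x\ge1$, then $s\ge(\frac n2+x)B^2+B\sum_jc_j^2-2xBn\ge s_1+B$.

Suppose finally that $x=0$ and that some $g_u\ne1$. The $i$ largest hubs have at most $\sum_j\min(c_j,i)$ edges to small nodes, and this number is the sum of their degrees minus $i$. So the sum of $g_u-1$ over these hubs is nonnegative for every $i$, and it is zero for $i=n$. Summation by parts gives $\sum_u\alpha_u(g_u-1)\ge1$. All but fewer than $A$ of the small nodes are adjacent to every hub, and hence $s\ge s_1+B-A^2n^2$.

In the last two cases, $s>s_1+nA^2$. Thus, for $0\le t\le nA^2$, the realizations with $s=s_1+t$ correspond bijectively to the matchings with $t(X)=t$. Summing over the polynomially many values of $t$ that indicate a solution completes the reduction. ∎

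## References

[1] R. Kannan, P. Tetali and S. Vempala, *Random Struct. Algorithms* **14** (1999) 293.

[2] OpenAI, Polynomial mixing of the switch chain for every graphical degree sequence, preprint (2026), github.com/openai/math.

[3] M. Jerrum, A. Sinclair and E. Vigoda, *J. ACM* **51** (2004) 671.

[4] OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint (2026), github.com/openai/math.

[5] C. Liu and B. Meng, A simplified proof of the FPRAS for counting perfect matchings, arXiv:2610.26803.

[6] K. E. Bassler, C. I. Del Genio, P. L. Erdős, I. Miklós and Z. Toroczkai, Exact sampling of graphs with prescribed degree correlations, *New J. Phys.* **17** (2015) 083052.

[7] P. L. Erdős, I. Miklós and Z. Toroczkai, *SIAM J. Discrete Math.* **29** (2015) 481.

[8] G. Amanatidis and P. Kleer, *SIAM J. Discrete Math.* **36** (2022) 118.

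[9] N. Litvak and R. van der Hofstad, *Phys. Rev. E* **87** (2013) 022801.

[10] P. L. Erdős, S. G. Hartke, L. van Iersel and I. Miklós, Graph realizations constrained by skeleton graphs, *Electron. J. Combin.* **24** (2017).

[11] É. Czabarka, L. A. Székely, Z. Toroczkai and S. Walker, An algebraic Monte-Carlo algorithm for the partition adjacency matrix realization problem, *Algebr. Stat.* **12** (2021).

[12] M. E. J. Newman, *Phys. Rev. Lett.* **89** (2002) 208701.

[13] C. Orsini et al., *Nat. Commun.* **6** (2015) 8627.

[14] Sz. Horvát, É. Czabarka and Z. Toroczkai, *Phys. Rev. Lett.* **114** (2015) 158701.

[15] F. Grandoni, R. Ravi, M. Singh and R. Zenklusen, *Math. Program.* **146** (2014) 525.

[16] M. Dyer, M. Jerrum and H. Müller, On the switch Markov chain for perfect matchings, *J. ACM* **64** (2017).

[17] C. Cooper, M. Dyer and C. Greenhill, *Combin. Probab. Comput.* **16** (2007) 557.

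[18] C. R. Hobby and J. R. Rice, *Proc. Amer. Math. Soc.* **16** (1965) 665.

[19] J. V. Whittaker, *Canad. J. Math.* **18** (1966) 873.

[20] J. Beck, On a geometric problem of Erdős, Sárközy, and Szemerédi concerning vector sums, *European J. Combin.* **4** (1983) 1.

[21] M. Jerrum, L. Valiant and V. Vazirani, *Theoret. Comput. Sci.* **43** (1986) 169.

[22] W. T. Tutte, *Canad. J. Math.* **6** (1954) 347.

[23] C. H. Papadimitriou and M. Yannakakis, *J. ACM* **29** (1982) 285.

[24] K. Mulmuley, U. Vazirani and V. Vazirani, *Combinatorica* **7** (1987) 105.

[25] D. Goel, Deterministic Exact Matching in subexponential time, arXiv:2612.04427.
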